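\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\F}{\mathcal F}
\newcommand{\bi}{\mathbf i}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Vreg}{V_n^{\mathrm R}}

\title[Gaussian comparison on sparse random hypergraphs]{A short proof of Gaussian comparison for optimization on sparse random hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sen showed that optimization problems on sparse random hypergraphs of large degree $d$ have the same value as certain Gaussian problems, up to an error $o(\sqrt d)$. We derive both of his comparison theorems, for independent weights and for regular hypergraphs, from one elementary lemma, with error $O(d^{1/3})$. A single telescoping sum yields the comparison and the concentration together. Regular hypergraphs are treated directly, with no coupling to an Erd\H{o}s--R\'enyi model.
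\end{abstract}

\maketitle

\section{Introduction}

Random instances of combinatorial optimization problems have been studied with the methods of spin glass theory since the 1980s \cite{MPV}. One prediction of that theory is that a sparse problem of large degree should resemble a Gaussian model on the complete graph. Dembo, Montanari and Sen \cite{DMS} confirmed this for extremal cuts. For instance, the maximum bisection of an Erd\H{o}s--R\'enyi or random regular graph with $n$ vertices and degree $d$ typically has size
\[
n\Big(\frac d4+\mathsf P_*\sqrt{\frac d4}+o_d(\sqrt d)\Big),
\]
where $\mathsf P_*$ is the ground state energy of the Sherrington--Kirkpatrick model. Sen \cite{Sen} extended the comparison to arbitrary symmetric interactions on hypergraphs, under arbitrary constraints. This paper gives a simpler proof of his results, whose setting we now describe.

Fix an integer $p\ge2$, a finite alphabet $\X$ and a symmetric function $f:\X^p\to\R$. Let $\Sigma_n\subset\X^n$ be any nonempty deterministic set. For $\bi=(i_1,\dots,i_p)\in[n]^p$, put $\sigma_\bi=(\sigma_{i_1},\dots,\sigma_{i_p})$. We write $\sum_\bi$ for the sum over $[n]^p$, and $\sum^{\ne}_\bi$ for the sum over tuples with distinct entries. An array is \emph{symmetric} if it is invariant under permutations of its $p$ indices. The quantity of interest is
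\begin{equation}\label{eq:V}
V_n=\frac1n\max_{\sigma\in\Sigma_n}\ \sum\nolimits_\bi^{\ne}A_\bi f(\sigma_\bi).
\end{equation}
Here $(A_\bi)$ is a symmetric random array whose entries with $i_1<\dots<i_p$ are independent and satisfy
\[
|A_\bi|\le B,\qquad \E A_\bi=\frac{d\,\kappa_1(\bi)}{n^{p-1}},\qquad \E A_\bi^2=\frac{d\,\kappa_2(\bi)}{n^{p-1}},
\]
for a constant $B$ and symmetric kernels with $|\kappa_1|,\kappa_2\le B$. The further hypotheses of \cite{Sen}, on $\P[A_\bi\neq0]$ and on the sign of $\kappa_1$, will not be needed. Let $(J_\bi)$ be a symmetric array whose entries with $i_1<\dots<i_p$ are independent $\mathcal N(0,\kappa_2(\bi))$ variables, and set
\[
T_n^\alpha=\frac1n\max\Big\{\sum\nolimits_\bi^{\ne}\frac{J_\bi}{n^{(p-1)/2}}f(\sigma_\bi)\ :\ \sigma\in\Sigma_n,\ \ \frac1{n^p}\sum\nolimits_\bi^{\ne}\kappa_1(\bi)f(\sigma_\bi)=\alpha\Big\},
\]
with $\max\emptyset=-\infty$. We say that an event holds \emph{with high probability} if its probability tends to $1$ as $n\to\infty$ with $d$ fixed. The following is the main result of \cite{Sen}, where the error is stated as $o_d(\sqrt d)$.

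\begin{thm}\label{thm:ind}
There is a constant $C$, depending only on $p,|\X|,\|f\|_\infty$ and $B$, such that for every $d\ge1$, with high probability,
\[
\Big|V_n-\E\max_\alpha\big(d\alpha+\sqrt d\,T_n^\alpha\big)\Big|\le Cd^{1/3}.
\]
\end{thm}

The proof in \cite[Section 4]{Sen} has three parts: the Efron--Stein inequality for concentration, the invariance principle of \cite{Cha05} for the free energy, and an entropy estimate for the passage to zero temperature. Proofs for particular models \cite{DMS,Pan,CGPR,JMSS} compare free energies by interpolation, and concentration is again a separate matter. We use one telescoping sum instead. Its predictable part gives the comparison and its martingale part gives the concentration. No invariance principle or concentration theorem is quoted, and no independence is required, so the same sum also handles regular hypergraphs.

To state that case, let $d$ be an integer with $p\mid nd$, and draw a simple $d$-regular $p$-uniform hypergraph on $[n]$ uniformly at random. Let $\Vreg$ be the value \eqref{eq:V} when $A_\bi=1/(p-1)!$ if $\{i_1,\dots,i_p\}$ is an edge and $A_\bi=0$ otherwise. Take independent standard Gaussians $(Z_\bi)_{\bi\in[n]^p}$. In the regular setting we define
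\[
J_\bi=\frac{\sqrt p}{p!}\sum_{\pi}Z_{i_{\pi(1)},\dots,i_{\pi(p)}},\qquad
G_i=\sum_{i_2,\dots,i_p}\frac{J_{i,i_2,\dots,i_p}}{n^{(p-1)/2}},
\]
where $\pi$ runs over the permutations of $[p]$, and
\[
H(\sigma)=\sum_\bi\Big(\frac{J_\bi}{n^{(p-1)/2}}-\frac{p\,G_{i_1}}{n^{p-1}}\Big)f(\sigma_\bi),\qquad
\Psi(\sigma)=\frac1{n^p}\sum_\bi f(\sigma_\bi).
\]
The Gaussian problem is now $S_n^\alpha=\frac1n\max\{H(\sigma):\sigma\in\Sigma_n,\ \Psi(\sigma)=\alpha\}$. The second theorem of \cite{Sen}, again with an explicit error in place of $o_d(\sqrt d)$, is as follows.

\begin{thm}\label{thm:reg}
There is a constant $C$, depending only on $p,|\X|$ and $\|f\|_\infty$, such that for every integer $d\ge1$, with high probability,
\[
\Big|\Vreg-\E\max_\alpha\big(d\alpha+\sqrt d\,S_n^\alpha\big)\Big|\le Cd^{1/3}.
\]
\end{thm}

This is by far the longer proof in \cite{Sen}, and it is where most of our saving lies. Any coupling of the regular and Erd\H{o}s--R\'enyi models changes at least of order $n\sqrt d$ edges, which is the size of the term to be computed. For this reason \cite[Section 3]{DMS} and \cite[Section 5]{Sen} color and rewire the configuration model, and estimate the contribution of each class of edges. The argument of \cite{Sen} then passes through two auxiliary hypergraphs and the Poisson cloning theorem of \cite{Kim}, before Gaussians can be introduced.

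We reveal the edges of the configuration model in order and exchange each for a Gaussian vector. The obstacle is that past edges bias the next one. On a regular hypergraph, however, the one-vertex terms of the interaction have a deterministic sum and can be removed. What remains feels the bias only to second order, and the accumulated drift falls from $n\sqrt d$ to $n\log d$. Removing these terms also produces the correction $G_i$ in $H$.

\begin{remark}
The basic devices below are classical. Replacing variables one by one in a log-partition function goes back to Lindeberg's method, as used in \cite{Tal,CH,Cha05,Sen}. The exponent $1/3$ already appears in \cite{DMS,JMSS}. The closest antecedents of Lemma \ref{lem:main} are Chatterjee's Lindeberg principle with conditional moments \cite[Theorem 1.1]{Cha06}, which he applied to exchangeable sequences after removing their drift, and the central limit theorem of Belloni and Oliveira \cite{BO} for maxima of martingales. Our lemma differs in retaining the martingale part and in bounding third moments one coordinate at a time. The second feature is needed for Theorem \ref{thm:reg}, where a Gaussian increment can have supremum norm of order $\sqrt n$. The kernel \eqref{eq:h} is Hoeffding's projection \cite{Hoe48}. Up to symmetrization and centering, it is the kernel that emerges at the end of the coupling in \cite{Sen}. We have not found in earlier work the observation that it makes the coupling unnecessary.
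\end{remark}

Section \ref{sec:ex} recalls two applications. Section \ref{sec:ind} proves Theorem \ref{thm:ind} and the lemma behind it, and Section \ref{sec:reg} proves Theorem \ref{thm:reg}. Only the last section quotes outside results, namely Hoeffding's inequality and the fact that the configuration model is simple with probability bounded below. From now on, $C$ denotes a constant that depends only on the parameters listed in the theorems and may vary between occurrences.

\section{Examples}\label{sec:ex}

The two examples below are known from \cite{Sen} and \cite{DMS}. They illustrate the normalizations and are not used later. In both, $\X=\{\pm1\}$.

\subsection{Max XORSAT}
Select each $p$-set $e\subset[n]$ independently with probability $d(p-1)!/n^{p-1}$, and impose on it the equation $\prod_{i\in e}\sigma_i=s_e$, with independent uniform signs $s_e$. Put $A_e=s_e/(p-1)!$ on selected sets and $A_e=0$ elsewhere, so that $\kappa_1=0$ and $\kappa_2=1/(p-1)!$. Take $f(x)=x_1\cdots x_p$ and $\Sigma_n=\X^n$. If there are $M$ equations, the largest number that can be satisfied together is $\mathcal S=M/2+nV_n/(2p)$. Since $M/n\to d/p$ in probability, Theorem \ref{thm:ind} gives, with high probability,
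\[
\frac{\mathcal S}n=\frac d{2p}+\frac{\mathsf P_{p,n}}2\sqrt{\frac dp}+O(d^{1/3}),\qquad
\mathsf P_{p,n}=\frac1n\E\max_\sigma\sum\nolimits_\bi^{\ne}\frac{Z_\bi\,\sigma_{i_1}\cdots\sigma_{i_p}}{n^{(p-1)/2}}.
\]

\subsection{Bisections of random regular graphs}
Let $p=2$, let $n$ be even, and take $\Sigma_n=\{\sigma:\sum_i\sigma_i=0\}$ and $f(x,y)=\pm\mathbf 1(x\ne y)$. On $\Sigma_n$ we have $\Psi=\pm1/2$ and $H(\sigma)=\mp(2n)^{-1/2}\sum_{i,j}Z_{ij}(1+\sigma_i\sigma_j)$. By Theorem \ref{thm:reg}, the maximum and minimum bisections have, with high probability, the sizes
\[
n\Big(\frac d4\pm\mathsf Q_n\sqrt{\frac d4}+O(d^{1/3})\Big),\qquad
\mathsf Q_n=\frac1n\E\max_{\sigma\in\Sigma_n}\sum_{i,j}\frac{Z_{ij}\sigma_i\sigma_j}{\sqrt{2n}}.
\]
It is shown in \cite[Section 2]{DMS} that $\mathsf Q_n\to\mathsf P_*$.

\section{Proof of Theorem \ref{thm:ind}}\label{sec:ind}

Let $\Sigma$ be a nonempty finite set, and write $\max x=\max_\sigma x(\sigma)$ for $x\in\R^\Sigma$. Let $X_1,\dots,X_m$ be bounded random vectors in $\R^\Sigma$, adapted to a filtration $(\F_k)$ with $\F_0$ trivial, and write $\E_k=\E[\,\cdot\mid\F_{k-1}]$. Let $Y_1,\dots,Y_m$ be independent Gaussian vectors in $\R^\Sigma$, jointly independent of $\F_m$. With $w(t)=|t|^3e^{2|t|}$, define
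\begin{align*}
a_k&=\max_\sigma\big|\E_kX_k(\sigma)-\E Y_k(\sigma)\big|,\\
b_k&=\max_{\sigma,\tau}\big|\E_k[X_k(\sigma)X_k(\tau)]-\E[Y_k(\sigma)Y_k(\tau)]\big|,\\
c_k&=\max_\sigma\big[\E_kw(X_k(\sigma))+\E w(Y_k(\sigma))\big].
\end{align*}

\begin{lemma}\label{lem:main}
For every $x_0\in\R^\Sigma$ and $0<\beta\le1$ there is a random variable $N$ with $\E N^2\le\sum_k\E\|X_k\|_\infty^2$ such that, almost surely,
\[
\Big|\max\Big(x_0+\sum_kX_k\Big)-\E\max\Big(x_0+\sum_kY_k\Big)\Big|
\le\frac{\log|\Sigma|}\beta+\sum_k\big(a_k+\beta b_k+2\beta^2c_k\big)+|N|.
\]
\end{lemma}

We deduce the theorem first, and prove the lemma in Section \ref{sec:lem}.

\begin{proof}[Proof of Theorem \ref{thm:ind}]
Put $\beta=d^{-1/3}$ and $\rho=d/n^{p-1}$, and let $n$ be so large that $\rho\le\beta$. Take $\Sigma=\Sigma_n$ and $x_0=0$. For the increasing tuples $e\in[n]^p$, listed in any order, set
\[
X_e(\sigma)=p!\,A_e\,f(\sigma_e),\qquad Y_e(\sigma)=p!\,\big(\rho\kappa_1(e)+\sqrt\rho\,J_e\big)f(\sigma_e).
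\]
The two maxima in Lemma \ref{lem:main} are then $nV_n$ and $n\max_\alpha(d\alpha+\sqrt d\,T_n^\alpha)$.

The means agree, so $a_e=0$. The second moments of the two weights are $\rho\kappa_2$ and $\rho\kappa_2+\rho^2\kappa_1^2$, so $b_e\le C\rho^2\le C\beta\rho$. Also $c_e\le C\rho$, because $w(X_e(\sigma))\le CA_e^2$ and $|Y_e(\sigma)|\le C\sqrt\rho\,(1+|\xi|)$ with $\xi$ standard Gaussian. There are at most $n^p=nd/\rho$ tuples, so the lemma gives
\[
n\Big|V_n-\E\max_\alpha\big(d\alpha+\sqrt d\,T_n^\alpha\big)\Big|\le\frac{n\log|\X|}\beta+Cnd\beta^2+|N|\le Cnd^{1/3}+|N|,
\]
with $\E N^2\le Cnd$. Finally, $\P[|N|>n]\le Cd/n\to0$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:main}}\label{sec:lem}
Let $F(x)=\beta^{-1}\log\sum_\sigma e^{\beta x(\sigma)}$. Then $F$ is $1$-Lipschitz for $\|\cdot\|_\infty$, and
\begin{equation}\label{eq:soft}
0\le F(x)-\max x\le\beta^{-1}\log|\Sigma|.
\end{equation}

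\smallskip
\noindent\emph{One step.} Fix $x$, and let $\la\cdot\ra$ be the average over $\Sigma$ with weights proportional to $e^{\beta x(\sigma)}$. Then $F(x+y)-F(x)=K(\beta)/\beta$, where $K(t)=\log\la e^{ty}\ra$. The derivative $K'''(t)$ is the third central moment of $y$ under the weights tilted by $e^{ty}$. Hence, for $0\le t\le1$,
\[
|K'''(t)|\le8\,\frac{\la|y|^3e^{ty}\ra}{\la e^{ty}\ra}\le8\,\la|y|^3e^{|y|}\ra\la e^{|y|}\ra\le8\,\la w(y)\ra.
\]
Here we used $\la e^{ty}\ra\la e^{-ty}\ra\ge1$, and then the fact that two increasing functions of $|y|$ have nonnegative covariance. By Taylor's formula,
\[
\Big|F(x+y)-F(x)-\la y\ra-\frac\beta2\big(\la y^2\ra-\la y\ra^2\big)\Big|\le2\beta^2\la w(y)\ra.
\]
Both $\la y^2\ra$ and $\la y\ra^2$ are averages of products $y(\sigma)y(\tau)$. Taking $y=X_k$ and $y=Y_k$, we obtain, for all $x\in\R^\Sigma$,
\begin{equation}\label{eq:step}
\big|\E_kF(x+X_k)-\E F(x+Y_k)\big|\le a_k+\beta b_k+2\beta^2c_k.
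\end{equation}

\smallskip
\noindent\emph{Telescoping.} Put $W_k=x_0+X_1+\dots+X_k$, $R_k=Y_{k+1}+\dots+Y_m$ and $U_k(x)=\E F(x+R_k)$. Since $U_m=F$,
\[
F(W_m)-\E F(x_0+R_0)=\sum_{k=1}^m\big[\E_kU_k(W_k)-U_{k-1}(W_{k-1})\big]+\sum_{k=1}^m\big[U_k(W_k)-\E_kU_k(W_k)\big].
\]
The $k$th term of the first sum is obtained from the difference in \eqref{eq:step} by putting $x=W_{k-1}+R_k$ and averaging over $R_k$, which is independent of $\F_m$ and $Y_k$. It therefore obeys the same bound.

Call the second sum $N$. Its terms are martingale differences. Since $U_k(W_k)$ is within $\|X_k\|_\infty$ of the $\F_{k-1}$-measurable variable $U_k(W_{k-1})$, the $k$th term has variance at most $\E\|X_k\|_\infty^2$. This gives the bound on $\E N^2$. By \eqref{eq:soft}, replacing $F$ by $\max$ changes the left side by at most $\beta^{-1}\log|\Sigma|$. \qed

\section{Proof of Theorem \ref{thm:reg}}\label{sec:reg}

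We use the configuration model. Give each vertex $d$ clones, list the $nd$ clones in uniformly random order, and cut the list into $m=nd/p$ consecutive blocks of length $p$. Let $e_k\in[n]^p$ record the vertices in the $k$th block, and let $\F_k$ be generated by the first $k$ blocks. The outcome is \emph{simple} if the $e_k$ form $m$ distinct sets of size $p$. Conditioned on this event, it is a uniform simple regular hypergraph. For fixed $p$ and $d$, the probability of the event is bounded away from zero as $n\to\infty$ \cite{Bol,CFMR}. It thus suffices to prove the theorem in this model, with
\[
n\Vreg=\max_{\sigma\in\Sigma_n}\ p\sum_{k=1}^mf(\sigma_{e_k}).
\]

Let $g_\sigma(i)=n^{-(p-1)}\sum_{i_2,\dots,i_p}f(\sigma_i,\sigma_{i_2},\dots,\sigma_{i_p})$, whose average over $i\in[n]$ is $\Psi(\sigma)$. Define the symmetric kernel
\begin{equation}\label{eq:h}
h_\sigma(\bi)=f(\sigma_\bi)-\sum_{j=1}^pg_\sigma(i_j)+(p-1)\Psi(\sigma).
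\end{equation}
Then $|h_\sigma|\le2p\|f\|_\infty$, and
\begin{equation}\label{eq:deg}
\sum_{i_2,\dots,i_p}h_\sigma(i,i_2,\dots,i_p)=0\qquad\text{for every }i\in[n].
\end{equation}
Each vertex occurs exactly $d$ times in $e_1,\dots,e_m$, so the $g_\sigma$ terms over all edges add up to $nd\Psi(\sigma)$. Consequently
\begin{equation}\label{eq:exact}
p\sum_kf(\sigma_{e_k})=nd\,\Psi(\sigma)+p\sum_kh_\sigma(e_k).
\end{equation}
We will apply Lemma \ref{lem:main} with $\Sigma=\Sigma_n$, $\beta=d^{-1/3}$ and
\[
x_0=nd\,\Psi,\qquad X_k(\sigma)=p\,h_\sigma(e_k),\qquad Y_k(\sigma)=\frac p{n^{p/2}}\sum_\bi Z_\bi^{(k)}h_\sigma(\bi),
\]
where the $Z^{(k)}$ are independent copies of the array $Z$. Note that $Y_k$ has the mean and covariance that $X_k$ would have if $e_k$ were uniform on $[n]^p$. Let $r_k=nd-(k-1)p$ be the number of clones unused before step $k$, and put $\ve_k=\min(1,n/r_k)$.

\begin{lemma}\label{lem:bias}
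With high probability, $a_k\le C\ve_k$ and $b_k\le C\sqrt{\ve_k}$ for all $k\le m$.
\end{lemma}

The proof is given in Section \ref{sec:bias}.

\begin{proof}[Proof of Theorem \ref{thm:reg}]
The $X_k(\sigma)$ are bounded by $C$, and the $Y_k(\sigma)$ are centered Gaussians of variance at most $C$. Thus $c_k\le C$ and $\E N^2\le Cnd$, so $|N|\le n$ with high probability. The $r_k$ are distinct integers in $[1,nd]$, whence $\sum_k\ve_k\le n(1+\log d)$. By Lemma \ref{lem:bias} and the inequality $\beta\sqrt{\ve_k}\le\ve_k+\beta^2$, the error in Lemma \ref{lem:main} is, with high probability, at most
\[
\frac{n\log|\X|}\beta+Cn(1+\log d)+Cnd\beta^2+n\le Cnd^{1/3}.
\]
The sum $\sum_kY_k$ has the law of $\sqrt d\,H_0$, where $H_0(\sigma)=\sqrt p\,n^{-(p-1)/2}\sum_\bi Z_\bi h_\sigma(\bi)$. In view of \eqref{eq:exact}, we have shown that, with high probability,
\begin{equation}\label{eq:almost}
\Big|\Vreg-\frac1n\E\max\big(nd\,\Psi+\sqrt d\,H_0\big)\Big|\le Cd^{1/3}.
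\end{equation}

It remains to compare $H_0$ with $H$. The second term of $H(\sigma)$ is $-p\sum_iG_ig_\sigma(i)$. Since $J$ is symmetric, and $\sum_\bi J_\bi\phi(\bi)=\sqrt p\sum_\bi Z_\bi\phi(\bi)$ for every symmetric $\phi$,
\[
H(\sigma)=\sum_\bi\frac{J_\bi}{n^{(p-1)/2}}\Big(f(\sigma_\bi)-\sum_{j=1}^pg_\sigma(i_j)\Big)
=H_0(\sigma)-(p-1)\sqrt p\,\Psi(\sigma)\sum_\bi\frac{Z_\bi}{n^{(p-1)/2}}.
\]
The last sum is a single $\mathcal N(0,n)$ variable, so $\E\|H-H_0\|_\infty\le C\sqrt n$. Replacing $H_0$ by $H$ in \eqref{eq:almost} therefore costs at most $C\sqrt{d/n}\to0$. Since $\frac1n\max(nd\,\Psi+\sqrt d\,H)=\max_\alpha(d\alpha+\sqrt d\,S_n^\alpha)$, the theorem follows.
\end{proof}

\subsection{Proof of Lemma \ref{lem:bias}}\label{sec:bias}
Let $u$ be the uniform distribution on $[n]$. Let $\mu_k(i)$ be the fraction of the $r_k$ unused clones that belong to vertex $i$, and put
\[
\Delta_k=\|\mu_k-u\|_1=\max_{s\in\{\pm1\}^n}\sum_is_i\big(\mu_k(i)-u(i)\big).
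\]
Hoeffding's inequality \cite[Theorems 2 and 4]{Hoe63} states that the average of $r$ values drawn without replacement from a finite population in $[-1,1]$ exceeds the population mean by $t>0$ or more with probability at most $e^{-rt^2/2}$. The unused clones form a uniform $r_k$-subset of all clones. A union bound over $s$ thus gives $\P[\Delta_k\ge2\sqrt{n/r_k}]\le2^ne^{-2n}\le e^{-n}$. Also $\Delta_k\le2$ always. Hence, with probability at least $1-me^{-n}$,
\begin{equation}\label{eq:Delta}
\Delta_k\le2\sqrt{\ve_k}\qquad\text{for all }k\le m.
\end{equation}

Given $\F_{k-1}$, the next block consists of $p$ independent uniform draws from the unused clones, conditioned to be distinct. A repetition has probability at most $\binom p2/r_k$. So the conditional law of $e_k$ is within $\ell^1$ distance $p^2/r_k\le p^2\ve_k$ of $\mu_k^{\otimes p}$.

Now expand $\mu_k^{\otimes p}=(u+(\mu_k-u))^{\otimes p}$ into $2^p$ terms. A term with $j$ factors $\mu_k-u$ has $\ell^1$ norm $\Delta_k^j$. By \eqref{eq:deg} and symmetry, the terms with $j=0$ or $j=1$ integrate $h_\sigma$ to zero. The term with $j=0$ integrates $p^2h_\sigma h_\tau$ to $\E[Y_k(\sigma)Y_k(\tau)]$. As $h_\sigma$ is uniformly bounded and $\Delta_k\le2$, we conclude that
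\[
a_k\le C(\ve_k+\Delta_k^2),\qquad b_k\le C(\ve_k+\Delta_k).
\]
Together with \eqref{eq:Delta}, this proves the lemma. \qed

\begin{thebibliography}{CFMR96}

\bibitem[BO18]{BO} A. Belloni and R. I. Oliveira, \emph{A high dimensional central limit theorem for martingales, with applications to context tree models}, arXiv:1809.02741 (2018).

\bibitem[Bol80]{Bol} B. Bollob\'as, \emph{A probabilistic proof of an asymptotic formula for the number of labelled regular graphs}, European J. Combin. \textbf{1} (1980), 311--316.

\bibitem[CFMR96]{CFMR} C. Cooper, A. Frieze, M. Molloy and B. Reed, \emph{Perfect matchings in random $r$-regular, $s$-uniform hypergraphs}, Combin. Probab. Comput. \textbf{5} (1996), 1--14.

\bibitem[CGPR19]{CGPR} W.-K. Chen, D. Gamarnik, D. Panchenko and M. Rahman, \emph{Suboptimality of local algorithms for a class of max-cut problems}, Ann. Probab. \textbf{47} (2019), 1587--1618.

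\bibitem[CH06]{CH} P. Carmona and Y. Hu, \emph{Universality in Sherrington--Kirkpatrick's spin glass model}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{42} (2006), 215--222.

\bibitem[Cha05]{Cha05} S. Chatterjee, \emph{A simple invariance theorem}, arXiv:math/0508213 (2005).

\bibitem[Cha06]{Cha06} S. Chatterjee, \emph{A generalization of the Lindeberg principle}, Ann. Probab. \textbf{34} (2006), 2061--2076.

\bibitem[DMS17]{DMS} A. Dembo, A. Montanari and S. Sen, \emph{Extremal cuts of sparse random graphs}, Ann. Probab. \textbf{45} (2017), 1190--1217.

\bibitem[Hoe48]{Hoe48} W. Hoeffding, \emph{A class of statistics with asymptotically normal distribution}, Ann. Math. Statist. \textbf{19} (1948), 293--325.

\bibitem[Hoe63]{Hoe63} W. Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

\bibitem[JMSS22]{JMSS} C. Jones, K. Marwaha, J. S. Sandhu and J. Shi, \emph{Random Max-CSPs inherit algorithmic hardness from spin glasses}, arXiv:2210.03006 (2022).

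\bibitem[Kim06]{Kim} J. H. Kim, \emph{Poisson cloning model for random graphs}, Proceedings of the International Congress of Mathematicians, Vol. III, 2006, 873--897.

\bibitem[MPV87]{MPV} M. M\'ezard, G. Parisi and M. A. Virasoro, \emph{Spin glass theory and beyond}, World Scientific, 1987.

\bibitem[Pan16]{Pan} D. Panchenko, \emph{On the $K$-sat model with large number of clauses}, arXiv:1608.06256 (2016).

\bibitem[Sen18]{Sen} S. Sen, \emph{Optimization on sparse random hypergraphs and spin glasses}, Random Structures Algorithms \textbf{53} (2018), 504--536; arXiv:1606.02365.

\bibitem[Tal02]{Tal} M. Talagrand, \emph{Gaussian averages, Bernoulli averages, and Gibbs' measures}, Random Structures Algorithms \textbf{21} (2002), 197--204.

\end{thebibliography}

\end{document}
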